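\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Normal Law for Lattice Point Counting in Thin Analytic Annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove central limit theorems for the number of integer points in the thin annuli generated by an arbitrary analytic oval, when the width goes to zero more slowly than any power of the radius.
\end{abstract}

\maketitle

P. M. Bleher and J. L. Lebowitz conjectured in \cite{BL} that the number of integer points between two large dilates of a fixed convex curve, with a random radius, is asymptotically normal when the width of this annulus goes to zero and its area goes to infinity. This is the counterpart of the Poisson law expected for bounded areas, which Y. G. Sinai and P. Major established for certain random curves \cite{Si,M}. For a fixed curve and a random translation the asymptotic variance was found in \cite{CLM}, and L. Colzani, B. Gariboldi and G. Gigante extended this in \cite{CGG} to a wide range of widths and to every dimension. See also \cite{Sch}.

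Much less is known about limit laws for a fixed curve. In \cite{BL} the normal law is obtained under a linear independence hypothesis, by letting first the radius go to infinity and then the width go to zero. C. P. Hughes and Z. Rudnick \cite{HR} proved it for the circle centered at the origin, with widths that go to zero more slowly than any power of the radius. I. Wigman \cite{W1,W2} proved it in the same range for centered ellipses with algebraically independent and strongly Diophantine parameters. These proofs rest on the arithmetic of square roots. Here we prove the conjecture in this range for all the other analytic curves, with no arithmetic hypothesis on the curve or on the translation.

An \emph{analytic oval} is a convex body $\Omega\subset\R^2$ that has the origin as an interior point and a real analytic boundary of positive curvature. The annulus $\Omega(r,t)=(r+t/2)\Omega\setminus(r-t/2)\Omega$ has area $2rt|\Omega|$, and we set
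\[
D(r,t,x)=|\Omega(r,t)|^{-1/2}\Big(\sum_{m\in\Z^2}\chi_{\Omega(r,t)-x}(m)-|\Omega(r,t)|\Big).
\]
Let $h(\xi)=\sup_{y\in\Omega}y\cdot\xi$ be the support function, and let $G$ be the group of real matrices $g$ with $h\circ g=h$. This group is compact, and it is finite unless $\Omega$ is an ellipse centered at the origin. Let $G_\Q$ be the subgroup of rational matrices, and $\Lambda_g=\{n\in\Z^2:gn\in\Z^2\}$. When $G$ is finite define
\[
\sigma(x)^2=\sum_g\frac1{[\Z^2:\Lambda_g]},
\]
where the sum is over those $g\in G_\Q$ for which $(gn-n)\cdot x\in\Z$ for all $n\in\Lambda_g$. The widths $t=t(R)$ will satisfy, as $R\to+\infty$,
\begin{equation}\label{width}
t\to0,\qquad \log t/\log R\to0.
\end{equation}
Finally, $\mathcal N$ is the standard normal distribution function.

\begin{theorem}\label{T1}
Let $\Omega$ be an analytic oval which is not an ellipse centered at the origin, and assume \eqref{width}. Then for every $x\in\R^2$ and every real $y$,
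\begin{gather*}
\lim_{R\to+\infty}R^{-1}\big|\{r\in[R,2R]:D(r,t,x)\le\sigma(x)y\}\big|=\mathcal N(y),\\
\lim_{R\to+\infty}R^{-1}\int_R^{2R}D(r,t,x)^2\,dr=\sigma(x)^2.
\end{gather*}
\end{theorem}

The second theorem is about the random variable of \cite{CLM,CGG}, where the radius is fixed and the translation is random. No oval is excluded.

\begin{theorem}\label{T2}
Let $\Omega$ be any analytic oval, and assume \eqref{width}. There are sets $E_R\subset[R,2R]$ of measure $o(R)$ such that
\[
\lim_{R\to+\infty}\ \sup_{r\in[R,2R]\setminus E_R}\ \sup_{y\in\R}\Big|\,\big|\{x\in\mathbb T^2:D(r,t,x)\le y\}\big|-\mathcal N(y)\Big|=0.
\]
\end{theorem}

One always has $\sigma(x)\ge1$. Equality holds for almost every $x$, and for every $x$ when $G_\Q$ is trivial. The variance is then asymptotic to the area, as for a Poisson variable, and only rational symmetries can make it larger. For instance, the oval $y_1^4+y_2^4+y_1^2+y_2^2\le1$ has $\sigma(0)^2=8$. The exceptions in both theorems are necessary, see Remarks \ref{R1} and \ref{R2}. We do not reach widths $R^{-\alpha}$ with $\alpha>0$ fixed, nor the Poisson conjecture for bounded areas, see Remark \ref{R3}.

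As in \cite{HR}, Fourier analysis reduces the moments of $D$ to the integer vectors $n_i$, of size about $M=1/t$, for which $\pm h(n_1)\pm\dots\pm h(n_k)$ is very small. For a general oval one cannot hope to list these near relations. We show instead that only $o(M^k)$ of the $M^{2k}$ tuples give near relations not explained by symmetries, once a set of frequencies of density zero is discarded. When $h$ is transcendental we use Habegger's version \cite{Ha} of the Pila--Wilkie theorem \cite{PW}. The latter was applied to exact additive relations among powers $n^c$ by J. Harrison \cite{Har}. When $h$ is algebraic we use a uniform form of Hilbert's irreducibility theorem, which takes the place of the independence of square roots. Both cases rely on a classification of the linear families of relations, and we start from this.

Fix $k\ge1$, signs $s_1,\dots,s_k$, and $0<\delta<1$. Put
\[
\Phi(\xi_1,\dots,\xi_k)=\sum_{i=1}^ks_ih(\xi_i),\qquad
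\A=\{\xi:\delta\le h(\xi)\le1/\delta\},\qquad \A_M=M\A\cap\Z^2.
\]
A \emph{near relation} with exponent $B$ is a point of $\A_M^k$ where $|\Phi|\le M^{-B}$. A \emph{paired space} is a subspace of $(\R^2)^k$ given by a partition of $\{1,\dots,k\}$ into pairs $\{i,j\}$ with $s_j=-s_i$, and by equations $\xi_j=g_{ij}\xi_i$ with $g_{ij}\in G$. It has dimension $k$. An integer point is \emph{trivial} if it lies in a paired space with all $g_{ij}\in G_\Q$. Constants may depend on $\Omega$, $k$, $\delta$ and on a small $\eps>0$, and ``bounded'' means bounded independently of $M$.

The function $h$ is analytic away from the origin, and its Hessian is
\begin{equation}\label{hess}
h''(\xi)[v,v]=\kappa(\xi)\det(\xi,v)^2,\qquad\kappa(\xi)=|\xi|^{-3}K(\xi)^{-1}>0,
\end{equation}
where $K(\xi)$ is the curvature of $\partial\Omega$ at the point with outward normal $\xi/|\xi|$.

\begin{lemma}\label{L1}
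Let $W\subset(\R^2)^k$ be an affine space of dimension at least $k$. If $\Phi$ is constant on a nonempty open subset of $W$ on which no $\xi_i$ vanishes, then $W$ is a paired space, and the constant is zero.
\end{lemma}

\begin{proof}
Let $V$ be the linear span of $W$. By homogeneity $\Phi$ is linear on an open subset $U$ of $V$. Let $P_i\subset V^*$ be spanned by the two coordinates of $\xi_i$, and let $I=\{i:\dim P_i=2\}$. For $w\in U$ let $\omega_i(w)\in P_i$ be the form $v\mapsto\det(w_i,v_i)$, which is zero if $i\notin I$. By \eqref{hess},
\[
\sum_{i\in I}s_i\kappa(w_i)\,\omega_i(w)^2=0\quad\text{on }V.
\]
So the image of $V$ under $(\omega_i(w))_{i\in I}$ is totally isotropic for a nondegenerate form on $\R^I$, and it has dimension $l\le|I|/2$. After shrinking $U$, there is a set $J\subset I$ with $l$ elements such that for all $w\in U$ the $\omega_i(w)$ with $i\in J$ are a basis of the span of all the $\omega_j(w)$. If $j\in I$, the forms $\omega_j(w)$ span $P_j$ as $w$ varies. Hence $P_j\subset\sum_{i\in J}P_i$, and
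\[
k\le\dim W\le\dim V\le2l+k-|I|\le k.
\]

Therefore $V=W$, $\Phi=0$ on $U$, $|I|=2l$, and $V^*$ is the direct sum of the $P_i$ with $i\in J$ or $i\notin I$. An entry $\xi_i$ with $i\notin I$ could be dilated while the others stay fixed, and this would change $\Phi$. So $k=2l$, the $\xi_i$ with $i\in J$ are coordinates on $V$, and $\xi_j=\sum_{i\in J}A_{ji}\xi_i$ for $j\notin J$.

Fix $i\in J$. The vector with $i$-th coordinate $w_i$ and all other coordinates zero is annihilated by the basis, hence by $\omega_j(w)$. Thus $\det(w_j,A_{ji}w_i)=0$ on $U$, which gives $\det(A_{ji'}u',A_{ji}u)=0$ for all $u,u'$ and $i'\ne i$. If two of the matrices $A_{ji}$ were nonzero, all the nonzero ones would have the same line as image, contrary to $j\in I$. So $\xi_j=g_j\xi_{i(j)}$ with $g_j$ invertible. Since no entry can be dilated alone, the map $j\mapsto i(j)$ is onto $J$, hence bijective. Dilating one pair gives $s_{i(j)}h(\xi)+s_jh(g_j\xi)=0$ on an open set. Then $s_j=-s_{i(j)}$, and $g_j\in G$ by analytic continuation.
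\end{proof}

The next lemma collects the counting theorems that we quote. A semialgebraic set has \emph{bounded complexity} if it is described by a bounded number of polynomials of bounded degree. \emph{Definable} means definable in the o-minimal structure $\R_{\rm an}$ of globally subanalytic sets, see \cite{DM}.

\begin{lemma}\label{L2}
\textup{(i)} An irreducible affine variety of dimension $j$ and degree $d$ has $O(M^{j-1+1/d+\eps})$ integer points of norm at most $M$. Hence, if $Y$ is semialgebraic of bounded complexity and dimension at most $j$, all but $O(M^{j-1/2+\eps})$ of its integer points of norm $O(M)$ lie on a bounded number of affine spaces of dimension $j$, each meeting $Y$ in a set of dimension $j$.

\textup{(ii)} In $\mathbb P^3$ over $\overline\Q$, an irreducible curve of degree $d$ has $O(M^{2/d+\eps})$ rational points of height at most $M$. An irreducible surface of degree $d\ge2$ has $O(M^{2+\eps})$ such points, and if $d\ge3$ only $O(M^{52/27+\eps})$ of them are outside its lines.

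\textup{(iii)} Let $X$ be compact and definable. There are finitely many definable families of subsets of $X$, called blocks, with these properties. Each block is open in the nonsingular locus of a real algebraic set of the same dimension. For every $B'$ there is $B$ such that, for large $M$, the rational points of height at most $M$ within $M^{-B}$ of $X$ lie within $M^{-B'}$ of a union of $O(M^\eps)$ blocks.
\end{lemma}

Part (i) is due to Bombieri and Pila for curves \cite{BP} and to Pila in general \cite{P}. Its second assertion follows by applying the first to the components of the Zariski closure. Part (ii) is due to Heath-Brown \cite[Theorems 5, 6, 9]{HB}. The constants in these estimates depend only on the degrees, the dimensions and $\eps$. Part (iii) is \cite[Theorem 6]{Ha}.

We first treat the ovals for which $h$ is not semialgebraic. By analytic continuation, $h$ then satisfies no polynomial equation on any open set.

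\begin{lemma}\label{L3}
If $h$ is not semialgebraic, every semialgebraic subset of $\{\Phi=0\}\subset(\R^2\setminus\{0\})^k$ has dimension at most $k$.
\end{lemma}

\begin{proof}
Otherwise the set contains a semialgebraic analytic manifold $Y$ of dimension larger than $k$. Locally write $\xi_i=\rho_i(u_i+\theta_iv_i)$ with fixed bases $u_i,v_i$ and $\rho_i>0$. Then $\Phi=\sum s_i\rho_i\phi_i(\theta_i)$ with transcendental functions $\phi_i$. After shrinking $Y$ and renumbering, both $\theta=(\theta_1,\dots,\theta_k)$ and $(\theta_1,\dots,\theta_l)$ have constant rank $l$ on $Y$.

The tangent vectors with $d\theta=0$ form a space of dimension larger than $k-l$. So there is a nonzero one with $d\rho_j=0$ for all $j>l$, and it can be chosen semialgebraically in the point. Differentiate $\Phi=0$ along it, and restrict to a semialgebraic section of $(\theta_1,\dots,\theta_l)$. One obtains, on an open box,
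\[
\sum_{i\le l}c_i(\theta_1,\dots,\theta_l)\phi_i(\theta_i)=0,
\]
with semialgebraic $c_i$ that do not vanish simultaneously. The product of the graphs of $\phi_1,\dots,\phi_l$ then lies in an algebraic hypersurface of $\R^{2l}$. This is impossible, because each graph is Zariski dense in the plane.
\end{proof}

\begin{lemma}\label{L4}
If $h$ is not semialgebraic and $B$ is large enough, the number of nontrivial near relations is $o(M^k)$.
\end{lemma}

\begin{proof}
Enlarging $\A$, we may assume that $M$ is an integer. We divide the near relations by $M$, so that they become rational points of $\A^k$. Dilating the first entry shows that they lie within $O(M^{-B})$ of the compact definable set of zeros of $\Phi$ in a slightly larger product of shells. By Lemmas \ref{L2}(iii) and \ref{L3}, they lie within $M^{-B'}$ of $O(M^\eps)$ blocks of dimension at most $k$, with $B'$ as large as we wish.

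Let $\pi$ be a projection onto $k+1$ of the $2k$ coordinates. The image of each block lies in an algebraic hypersurface, and we claim that the degree can be bounded. By analytic cell decomposition it is enough to consider a family parametrized by an analytic map $\psi(z,u)$, where $z$ ranges over a connected analytic cell $C$ and $u$ over an open cube. Let $C_d$ be the set of $z$ for which the monomials of degree at most $d$ in $\pi\psi(z,\cdot)$ are linearly dependent. It is the common zero set of the determinants obtained by evaluating these monomials at points $u$, and these are analytic in $z$. Since the $C_d$ cover $C$, by Baire's theorem one of them has interior, and so it equals $C$.

Let $d$ be the resulting bound. A square matrix formed by the monomials of degree at most $d$, evaluated at the projections of points near one block, has determinant $O(M^{-B'})$. This determinant is rational, with denominator dividing a power of $M$ that depends only on $d$ and $k$. So it is zero when $B'$ is large, and a nonzero polynomial of degree at most $d$ vanishes at all these projections. Using every $\pi$, we see that the points near one block lie on an algebraic set of bounded complexity and dimension at most $k$. By Lemma \ref{L2}(i), all but $O(M^{k-1/2+2\eps})$ near relations lie on $O(M^\eps)$ affine spaces $W$ of dimension $k$.

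The boundary in $W$ of the set $\{w\in W\cap\A^k:|\Phi(w)|\le M^{-B}\}$ has dimension less than $k$ and belongs to a bounded definable family. By the uniform parametrization theorem of \cite{PW}, it is covered by $O(M^{k-1})$ balls of radius $1/M$. Hence, with $O(M^{k-1+\eps})$ further exceptions, each near relation $w$ is the center of a $k$-dimensional disc of radius $1/M$ on which $|\Phi|\le M^{-B}$.

For $w\in\A^k$, a linear space $V$ of dimension $k$, and $0\le\rho\le\rho_0$ with $\rho_0$ small, put
\[
\Psi(w,V,\rho)=\max\{|\Phi(w+v)|:v\in V,\ |v|\le\rho\}.
\]
Let $\gamma(w)$ be the distance from $w$ to the finite union of the paired spaces, or $1$ if there are none. These functions are continuous and definable on a compact set, and by Lemma \ref{L1} $\Psi=0$ implies $\rho\gamma(w)=0$. The \L ojasiewicz inequality \cite[4.14]{DM} gives $(\rho\gamma(w))^\lambda\le C\Psi$ for some $\lambda$. If $B\ge3\lambda$, the remaining near relations have $\gamma(w)=O(M^{-2})$. In the original scale, they split into pairs with opposite signs and $|n_j-g_{ij}n_i|=O(1/M)$.

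If all $g_{ij}$ are rational and $M$ is large, such a point is trivial. If some $g_{ij}$ is not rational, then by Weyl's equidistribution theorem $g_{ij}n$ is within $O(1/M)$ of $\Z^2$ for only $o(M^2)$ points $n\in\A_M$. This leaves $o(M^k)$ tuples.
\end{proof}

Now suppose that $h$ is semialgebraic. The coefficients of its equation may be Liouville numbers, so a near relation need not be exact. This is remedied by moving the oval slightly.

\begin{lemma}\label{L5}
Let $h$ be semialgebraic. There is $B$ such that for every large $M$ there is an analytic oval, with support function $h_M$ and group $G_M$, with the following properties.

\textup{(i)} $h_M\to h$ uniformly on the unit circle, and $G_M$ has the same order, finite or infinite, as $G$.

\textup{(ii)} $h_M$ is semialgebraic of bounded complexity, and $P_0(\xi,h_M(\xi))=0$ for a nonzero form $P_0$ of bounded degree with integer coefficients of size $M^{O(1)}$.

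\textup{(iii)} Every near relation for $h$ satisfies $\sum s_ih_M(n_i)=0$.
\end{lemma}

\begin{proof}
Let $c^0\in\R^p$ be a transcendence basis of a finitely generated field over which $h$ is defined. Then $h=h_{c^0}$ for a family $h_c$ that is semialgebraic over $\Q$. Every set that is semialgebraic over $\Q$ and contains $c^0$ contains a neighborhood of $c^0$. In a semialgebraic family, analyticity is equivalent to a fixed finite order of smoothness \cite[\S8.10]{BCR}, and continuity in $\xi$ implies joint continuity off a set of parameters of lower dimension \cite[Chapter 6]{D}. So for $c$ near $c^0$ the function $h_c(\xi)$ is jointly continuous, and $h_c$ is the support function of an analytic oval whose group has the same order as $G$.

Let $Q$ be a closed cube of side $1/M$, with vertices in $M^{-1}\Z^p$, that contains $c^0$. Let $Y$ be the set of $(\eta,c)\in[0,+\infty)\times Q$ such that $|\sum s_ih_c(n_i)|\le\eta$ for all near relations. Eliminating quantifiers once, with the $n_i$ as parameters, we describe $Y$ by sign conditions on integer polynomials in $p+1$ variables, of bounded degree and with coefficients $M^{O(1)}$.

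Consider the associated cylindrical decomposition \cite[Chapter 11]{BPR}. Each of its $p$ projection steps forms coefficients and subresultants of at most two polynomials at a time. It therefore ends with integer polynomials in $\eta$ of bounded degree and coefficients at most $M^C$, where $C$ does not depend on the number of polynomials, and hence not on $B$. The projection of $Y$ to the $\eta$ axis is a half line $[\eta_0,+\infty)$, where $\eta_0\le M^{-B}$ is a root of one of these polynomials. A nonzero root has size at least $(1+M^C)^{-1}$. So $\eta_0=0$ if $B>C+1$.

The sample points of the decomposition give a point $(0,c)\in Y$ whose coordinates are algebraic, of bounded degree and height $M^{O(1)}$. Put $h_M=h_c$. To obtain $P_0$, specialize at $c$ an integer polynomial that vanishes on the graph of the family, take the norm down to $\Q$, clear denominators, and keep a nonzero homogeneous component.
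\end{proof}

The graph of $h_M$ is a connected analytic cone. So it lies in the zero set of an absolutely irreducible form $P(\xi,y)$ that divides $P_0$. By homogeneity both $h_M(\xi)>0$ and $-h_M(-\xi)<0$ are roots of $P(\xi,\cdot)$, and $P$ has degree at least two in $y$. Let $\tau(\xi)$ be the arithmetic mean of the roots, which is a rational function, and away from its poles put
\[
f=h_M-\tau.
\]
This function is homogeneous of degree one, and it is not rational on any open set.

\begin{lemma}\label{L6}
\textup{(i)} There are $O(M^{2+\eps})$ pairs $(n,m)\in\A_M^2$ with $f(n)=\pm f(m)$. Uniformly in $b\neq0$ and in the signs $s,s'$, only $O(M^{3/2+\eps})$ of them satisfy $sh_M(n)+s'h_M(m)=b$.

\textup{(ii)} If $G$ is finite, all but $o(M^2)$ of the pairs $(n,m)\in\A_M^2$ with $h_M(n)=h_M(m)$ have $m=gn$ with $g\in G_\Q$.
\end{lemma}

\begin{proof}
(i) The set $Y=\{f(\xi)=\pm f(\zeta)\}$ is a semialgebraic cone of bounded complexity and dimension at most $3$. It contains no open piece of a hyperplane $\ell(\xi)=\ell'(\zeta)$. Otherwise $f$ would locally be a function of one linear form, and so it would be linear. Hence the components of its Zariski closure either have dimension at most $2$, or are cones over surfaces of degree at least $2$. Lemma \ref{L2}(ii) gives the first estimate. The subset of $Y$ where $sh_M(\xi)+s'h_M(\zeta)=b$ meets each ray at most once, so it has dimension at most $2$. By Lemma \ref{L1} it contains no open piece of a plane, and Lemma \ref{L2}(i) gives the second estimate.

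(ii) The set $X=\{h_M(\xi)=h_M(\zeta)\}$ is the cone over $\Gamma\times\Gamma$, where $\Gamma=\{h_M=1\}$. Its Zariski closure $\overline X$ is the cone over an irreducible surface of bounded degree, which clearly is not a plane. Suppose it were a quadric $A(\xi)+\beta(\xi,\zeta)+A'(\zeta)=0$, with $\beta$ bilinear. Differentiating along $\Gamma$ once in each variable gives $\beta=0$. Then $A$ is a nonzero constant on $\Gamma$, so $\Gamma$ is a centered ellipse and $G_M$ is infinite. This is excluded. By Lemma \ref{L2}(ii), only $O(M^{52/27+\eps})$ pairs lie outside the complex two dimensional subspaces of $\overline X$.

Let such a subspace $V$ pass through a point $w\in X$ that is nonsingular on $\overline X$. Then $V$ is tangent to $X$ at $w$, and the Hessian of $h_M(\xi)-h_M(\zeta)$ vanishes on it. By \eqref{hess}, on the tangent space this Hessian is a difference of squares of two independent real linear forms. Its null set is the union of two real planes, so $V$ is one of them. By Lemma \ref{L1}, $w_2\in G_Mw_1$. The points of $X$ that are singular on $\overline X$ form a set of dimension at most $2$. By Lemmas \ref{L2}(i) and \ref{L1}, all but $O(M^{3/2+\eps})$ of its integer points again have $m\in G_Mn$.

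The matrices in $G_M$ are bounded in number and in norm, and their limit points are in $G$. Fix $N$. The rational ones with $[\Z^2:\Lambda_g]\le N$ belong to a fixed finite set, so they are in $G_\Q$ when $M$ is large. Each of the others accounts for $O(M^2/N+M)$ pairs. Since $N$ is arbitrary, the lemma follows.
\end{proof}

In order to separate longer relations we must know that the fields generated by the values $h_M(n)$ rarely overlap. It is essential that the exponent $3/4$ below is smaller than $1$.

\begin{lemma}\label{L7}
Let $\LL$ be the splitting field over $\Q(T)$ of a nonzero $p\in\Z[T,Y]$ of bounded degree with coefficients $M^{O(1)}$. Let $F$ be the algebraic closure of $\Q$ in $\LL$, let $\nu=[\LL:F(T)]$, and let $L_\theta$ be the residue field of $\LL$ above $\theta\in\Q$. Consider only rationals of height $O(M)$. There is a set $\X$ of $O(M^{7/4+\eps})$ of them such that, if $\theta\notin\X$, then $[L_\theta:F]=\nu$, and $L_\theta\cap L_{\theta'}=F$ for all but $O(M^{3/4+\eps})$ values $\theta'\notin\X$.
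\end{lemma}

\begin{proof}
We may assume that $p$ is squarefree. Put into $\X$ the zeros of its leading coefficient and of its discriminant in $Y$. For the other $\theta$, the field $L_\theta$ is the splitting field of $p(\theta,Y)$. Let $L$ be either $F$ or one of these fields $L_\theta$. Then $\LL L$ is Galois over $\Q(T)$, of degree $\nu[L:\Q]$, and its residue field above $\theta'$ is $L_{\theta'}L$. Call $\theta'$ special for $L$ if $[L_{\theta'}L:L]<\nu$. It suffices to find $\X$, independent of $L$, outside which there are $O(M^{3/4+\eps})$ special values for each $L$. Indeed one can then add to $\X$ the special values for $F$, and the special values for $L_\theta$ that remain are those with $L_\theta\cap L_{\theta'}\ne F$.

If $\theta'$ is special, its decomposition group is proper. The fixed field $E$ of this group has degree $d\ge2$ over $\Q(T)$ and a rational place above $\theta'$. In particular it is the function field of a geometrically irreducible curve. For each $L$ there is a bounded number of such fields.

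Suppose that $d\ge3$. The field $\LL L$ is the splitting field of $p(T,Y)$ or of $p(T,Y)p(\theta,Y)$. The usual resolvent construction gives $E=\Q(T,y)$, where $y$ is a root of a monic polynomial over $\Z[T]$ of bounded degree with coefficients $M^{O(1)}$. So the value of $y$ at the rational place has height $M^{O(1)}$. For a fixed integer $N$, the curve parametrized by $(1:T:y:T^N)$ has bounded degree at least $Nd$, and our point on it has height at most $M^{N+O(1)}$. If $N$ is large, Lemma \ref{L2}(ii) leaves $O(M^{3/4})$ values $\theta'$.

Suppose that $d=2$. Then $E=\Q\big(T,\sqrt{\Delta q(1,T)}\big)$, where $\Delta$ is a squarefree integer and $q$ is a primitive integer binary form of even positive degree, with simple roots at the branch points of $E$. These are branch points of $\LL$. So $q$ belongs to a list of bounded length that does not depend on $L$, and its coefficients are $M^{O(1)}$. If the primitive vector $m$ has slope $\theta'$, then $\Delta q(m)$ is a nonzero square. We claim that for given $q$ and $\Delta$ the number of such $m$ is
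\begin{equation}\label{twist}
O\big(M^\eps(1+(M^2/|\Delta|)^{3/4})\big).
\end{equation}

Since $\Delta$ divides $q(m)$, we have $|\Delta|\le M^{O(1)}$, and $m$ lies in one of $O(M^\eps)$ lattices of index $|\Delta|$. With a reduced basis of such a lattice, $m=ub_1+vb_2$, where $|u|\le U$, $|v|\le V$, $V\le U=O(M)$ and $UV=O(M^2/|\Delta|)$. At most two primitive vectors have $v=0$. For fixed $v\ne0$ the equation is $y^2=\phi(u)$, where $\phi$ is nonconstant and squarefree, and $|y|\le M^{O(1)}$. The points $(u,y+u^N)$ have size at most $U^NM^{O(1)}$, and for large $N$ they lie on an irreducible plane curve of degree $2N$. By Lemma \ref{L2}(i) there are $O(U^{1/2}M^\eps)$ of them. As $VU^{1/2}\le(UV)^{3/4}$, this proves \eqref{twist}, after renaming $\eps$.

Put into $\X$ all the slopes that arise from some $q$ and some $|\Delta|\le M$. By \eqref{twist} their number is $O(M^{7/4+\eps})$. Each field $E$ with $|\Delta|>M$ gives $O(M^{3/4+\eps})$ special values.
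\end{proof}

We can now count the near relations of an arbitrary oval.

\begin{lemma}\label{L8}
For every analytic oval, and every $k$ and $\delta$, there are an exponent $B$ and sets $\E_M\subset\A_M$ with $o(M^2)$ elements, such that the near relations with no entry in $\E_M$ have these properties, for all choices of signs.

\textup{(i)} If $G$ is finite, all but $o(M^k)$ of them are trivial. For $k=2$ this holds with $\E_M$ empty.

\textup{(ii)} All but $o(M^k)$ of those with $\sum s_in_i=0$ split into pairs $\{i,j\}$ with $s_j=-s_i$ and $n_j=n_i$.
\end{lemma}

\begin{proof}
The choices of signs can be treated one at a time. When $G$ is finite (ii) follows from (i), because the equation $\sum s_in_i=0$ leaves $O(M^{k-1})$ points in a paired space with some $g_{ij}$ different from the identity. By Lemma \ref{L4} we may assume that $h$ is semialgebraic, and by Lemma \ref{L5} it is enough to count the solutions of $\sum s_ih_M(n_i)=0$. The case $k=2$ of (i) is Lemma \ref{L6}(ii).

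Apply Lemma \ref{L7} to $P_0(1,T,Y)$. Let $\E_M$ consist of the points $n\in\A_M$ of the following kinds:
\begin{itemize}
\item the coordinates of $n$ have a common divisor larger than $M^\eps$;
\item the slope of $n$ is infinite, or a pole of $\tau$, or in $\X$;
\item there are more than $M^{1/8}$ points $m\in\A_M$ with $f(m)=\pm f(n)$.
\end{itemize}
By Lemmas \ref{L6}(i) and \ref{L7}, this set has $o(M^2)$ elements.

Normalized to be monic in $Y$, the polynomial $P(1,T,Y)$ has coefficients in $\LL\cap\overline\Q(T)=F(T)$, and it is irreducible over this field. If $n\notin\E_M$ has slope $\theta$, the Galois group over $F$ is preserved by specialization at $\theta$. So $P(1,\theta,Y)$ is irreducible over $F$. It follows that $\tau(n)\in F$, and that $f(n)$ is a nonzero element of $L_\theta$ with trace zero over $F$.

Take a solution with no entry in $\E_M$, and let $\theta_i$ be the slopes. Join $i$ and $j$ if $L_{\theta_i}\cap L_{\theta_j}\ne F$. The elements of trace zero in $L_{\theta_i}$ form a representation $U_i$, with no trivial constituent, of the Galois group over $F$ of the compositum of these fields. If an irreducible representation occurs in both $U_i$ and $U_j$, the fixed field of its kernel is larger than $F$ and lies in both $L_{\theta_i}$ and $L_{\theta_j}$. Hence $F$ and the spaces $\sum_{i\in C}U_i$, where $C$ runs over the connected components of the graph, have no common constituents, and their sum is direct. Therefore
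\begin{equation}\label{split}
\sum_{i\in C}s_if(n_i)=0\quad\text{for every component }C.
\end{equation}
In particular no component is a single vertex.

Fix the graph. In a component with $j\ge3$ vertices, choose the entries along a spanning tree. The first has $O(M^2)$ possible values. By Lemma \ref{L7} each of the next $j-2$ has $O(M^{3/4+2\eps})$. By \eqref{split} the last has at most $M^{1/8}$. The product is $O(M^{j-1/8+2\eps})$. A component with two vertices has $O(M^{2+\eps})$ possible values, by \eqref{split} and Lemma \ref{L6}(i). So, if $\eps$ is small in terms of $k$, the graphs with a component of size at least three account for $o(M^k)$ solutions.

Suppose that all components are pairs $C=\{i,j\}$, and put $b_C=s_ih_M(n_i)+s_jh_M(n_j)$. These numbers add up to zero. If one of them is not zero, choose the other pairs first. This determines $b_C$, and Lemma \ref{L6}(i) leaves $O(M^{3/2+\eps})$ values for the last pair, hence $o(M^k)$ solutions in all. Otherwise $s_j=-s_i$ and $h_M(n_i)=h_M(n_j)$ in every pair, and (i) follows from Lemma \ref{L6}(ii).

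It remains to prove (ii) for these last solutions when $G$ is infinite. Then $h_M^2$ is a quadratic form. If a pair has $n_i\ne n_j$, choose the other pairs first. The equation $\sum s_in_i=0$ determines $v=n_i-n_j$, and $h_M(n_i)=h_M(n_i-v)$ confines $n_i$ to a line. Again there are $o(M^k)$ solutions.
\end{proof}

We return to the annuli. Write $e(u)=\exp(2\pi iu)$, $M=1/t$, and
\[
a(\xi)=\frac{\kappa(\xi)^{1/2}\sin(\pi h(\xi))}{\pi(2|\Omega|)^{1/2}},\qquad z_n=e\big(rh(n)-n\cdot x-1/8\big).
\]
Then $|a(\xi)|\le C\min\{|\xi|^{-1/2},|\xi|^{-3/2}\}$. By \eqref{hess}, $a\circ g=a$ for $g\in G$. Integration in polar coordinates gives
\[
2\int_{\R^2}a^2=\frac1{2|\Omega|}\int_{|\vartheta|=1}h(\vartheta)K(\vartheta)^{-1}d\vartheta=1.
\]
By \cite[Lemmas 1 and 3]{CGG}, the Fourier series of $D(r,t,\cdot)$ is
\begin{equation}\label{fourier}
M^{-1}\sum_{n\ne0}a(n/M)(z_n+\overline{z_n})+\sum_{n\ne0}\beta_ne(n\cdot x),\qquad|\beta_n|\le Cr^{-1}t^{1/2}|n|^{-3/2}.
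\end{equation}

For a fixed $x$ we need a smoothed version. Let $\varphi\ge0$ be smooth and even, with integral one and support in $\Omega\cap(-\Omega)$, and let $\varphi_R(y)=R^2\varphi(Ry)$. Define $\widetilde D$ as $D$, with $\chi_{\Omega(r,t)}*\varphi_R$ in place of $\chi_{\Omega(r,t)}$. Its expansion is \eqref{fourier} with the extra factors $\widehat\varphi(n/R)$, and it converges pointwise.

Fix $\delta$. Let $\E_M$ be the union of the sets in Lemma \ref{L8} for all $k\le k(M)$, where $k(M)\to+\infty$ so slowly that the union still has $o(M^2)$ elements. Put
\[
S(r,x)=M^{-1}\sum_{n\in\A_M\setminus\E_M}a(n/M)(z_n+\overline{z_n}).
\]

\begin{lemma}\label{L9}
Assume \eqref{width}. With $C$ independent of $\delta$, the following hold.

\textup{(i)} Uniformly in $r\in[R,2R]$, the norm of $D-S$ in $L^2(\mathbb T^2,dx)$ is at most $C\delta^{1/2}+o(1)$.

\textup{(ii)} If $G$ is finite, for every $x$ the norm of $\widetilde D-S$ in $L^2([R,2R],dr/R)$ is at most $C\delta^{1/2}+o(1)$.
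\end{lemma}

\begin{proof}
Part (i) follows from \eqref{fourier} and Parseval's identity. In (ii), the terms with $\beta_n$ add up to $O(R^{-1/2})$. By using a majorant of $[R,2R]$ whose Fourier transform is supported in $[-1/R,1/R]$, one has for any finite set $\mathcal F$ and any $|c_n|\le1$
\begin{equation}\label{large}
R^{-1}\int_R^{2R}\Big|\sum_{n\in\mathcal F}c_ne(rh(n))\Big|^2dr\le C\,\#\{(n,m)\in\mathcal F^2:|h(n)-h(m)|\le1/R\}.
\end{equation}

Split the frequencies outside $\A_M$ into dyadic blocks $L\le h(n)<2L$. Let $B_0$ be the exponent in Lemma \ref{L8} for $k=2$ and $\delta=1/2$. If $L\le R^{1/B_0}$, that lemma bounds the number of pairs in \eqref{large} by $CL^2$. So the block has norm at most $C\min\{(L/M)^{1/2},(M/L)^{1/2}\}$, and these blocks contribute $C\delta^{1/2}$.

If $L>R^{1/B_0}$, we use the classical remainder $O(L^{2/3})$ in the lattice point problem for the body $\{h\le1\}$, see \cite[Theorem 7.7.16]{Ho}. It bounds the number of pairs by $CL^2(L^{2/3}+L/R)$. So the block has norm at most
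\[
CM^{1/2}(L^{-1/6}+R^{-1/2})\min\{1,R/L\}.
\]
The sum over these blocks is $o(1)$, because $M=R^{o(1)}$.

Inside $\A_M$, replacing $\widehat\varphi(n/R)$ by $1$ costs $O(M^2/R)$. Finally, by \eqref{large} and the case $k=2$ of Lemma \ref{L8}, the frequencies in $\E_M$ contribute a squared norm $O(M^{-2}\#\E_M)+o(1)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We compute the moments of $S$. One has
\begin{equation}\label{moment}
S^k=M^{-k}\sum_{s_1,\dots,s_k}\ \sum_{n_1,\dots,n_k}\ \prod_ia(n_i/M)\;e\Big(r\Phi-x\cdot\sum_is_in_i-\sum_is_i/8\Big).
\end{equation}
Average over $r\in[R,2R]$. The terms with $|\Phi|>M^{-B}$ contribute $O(M^{k+B}/R)=o(1)$. By Lemma \ref{L8}(i), the nontrivial near relations also contribute $o(1)$. On the trivial ones $\Phi=0$ and $\sum s_i=0$. Two distinct paired spaces share $O(M^{k-1})$ of these points, and restoring the trivial points with an entry in $\E_M$ adds $o(M^k)$ terms. Hence the $k$-th moment is $o(1)$ for odd $k$. For even $k$ it is $(k-1)!!\,v_M^{k/2}+o(1)$, where
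\[
v_M=2\,\mathrm{Re}\sum_{g\in G_\Q}M^{-2}\sum_{n\in\Lambda_g\cap M\A}a(n/M)^2e\big((gn-n)\cdot x\big).
\]

The inner average tends to $[\Z^2:\Lambda_g]^{-1}\int_\A a^2$ if the character $e((gn-n)\cdot x)$ is trivial on $\Lambda_g$, and to zero otherwise. So $S$ converges, in distribution and with all its moments, to a centered normal variable with variance $2\sigma(x)^2\int_\A a^2$. Let $\delta\to0$ and apply Lemma \ref{L9}(ii). This proves both assertions of the theorem for $\widetilde D$.

To remove the smoothing, put $t_\pm=t\pm2/R$. These widths also satisfy \eqref{width}, and by convexity
\[
\chi_{\Omega(r,t_-)}*\varphi_R\le\chi_{\Omega(r,t)}\le\chi_{\Omega(r,t_+)}*\varphi_R.
\]
The three areas differ by $O(1)$, while $|\Omega(r,t)|\to+\infty$. Therefore
\[
(t_-/t)^{1/2}\widetilde D(r,t_-,x)-o(1)\le D(r,t,x)\le(t_+/t)^{1/2}\widetilde D(r,t_+,x)+o(1).
\]
The two bounds have the same limit law, so $D$ has this limit law too. Their squares are uniformly integrable, since their second moments converge to that of the limit. The same then holds for $D^2$, and the second assertion follows.
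\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mu_k(r)=\int_{\mathbb T^2}S(r,x)^kdx$, and let $\gamma_k$ be the $k$-th moment of the centered normal law with variance $2\int_\A a^2$. Integration in $x$ restricts \eqref{moment} to the tuples with $\sum s_in_i=0$. Arguing as above with Lemma \ref{L8}(ii), the average of $\mu_k$ over $[R,2R]$ tends to $\gamma_k$.

The average of $\mu_k^2$ is a similar sum over $2k$-tuples, in which each half satisfies this linear equation. By Lemma \ref{L8}(ii), only the tuples that split into pairs of equal vectors with opposite signs matter. If some pair meets both halves, the equation for the first half is a nontrivial linear condition, and it leaves $O(M^{2k-2})$ tuples. The remaining pairings give the limit $\gamma_k^2$.

So $\mu_k(r)\to\gamma_k$ in probability with respect to $dr/R$, for every $k$. The normal law is determined by its moments, hence the law of $S(r,\cdot)$ converges to it in probability. Let $\delta\to0$ and apply Lemma \ref{L9}(i). The uniform distance between the distribution function of $D(r,t,\cdot)$ and $\mathcal N$ tends to zero in probability, and this is the theorem.
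\end{proof}

Three remarks describe the scope of these results.

\begin{remark}\label{R1}
Centered ellipses must be left out of Theorem \ref{T1}. For the circle and $x=0$, the normal law in \cite{HR} requires a variance of order $|\Omega(r,t)|\log(1/t)$, so $D$ has no limit law. In our proof this exception appears in Lemma \ref{L6}, as the only case in which the surface $h(\xi)=h(\zeta)$ is a quadric. Ellipses with any other center are covered by the theorem.
\end{remark}

\begin{remark}\label{R2}
The exceptional radii in Theorem \ref{T2} do occur, for every oval. Let $t$ decrease slowly enough. By almost periodicity, each interval $[R,2R]$ contains a radius $r$ such that $rh(n)$ is within $t$ of an integer for all $|n|\le t^{-2}$. By \eqref{fourier}, $D(r,t,\cdot)$ is then close in $L^2$ to $2t\sum a(tn)\cos(2\pi n\cdot x+\pi/4)$. Approximating $a$ by smooth functions and using the Poisson summation formula, one sees that this sum concentrates at $x=0$ and tends to zero in measure. For a related failure of the variance asymptotics, see \cite{PS}.
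\end{remark}

\begin{remark}\label{R3}
The theorems hold along arbitrary sequences of radii and widths that satisfy \eqref{width}. Hence, for every $\eta>0$ there is $\alpha>0$ such that, for all large $R$ and all $R^{-\alpha}\le t\le\alpha$, the distribution function in Theorem \ref{T1} is uniformly within $\eta$ of $\mathcal N$. An exact limit law for $t=R^{-\alpha}$ is beyond this method. Indeed, for even $k$ and balanced signs the pigeonhole principle gives at least $cM^{2k-1-B}$ near relations, so the exponent $B$ in Lemma \ref{L8} must grow with $k$. The conjecture of Bleher and Lebowitz for such widths, and the Poisson conjecture of \cite{CLM} for a given oval, remain open.
\end{remark}

\end{document}
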